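# Long-time-tail Effects on Lyapunov Exponents of a Field-driven Lorentz Gas at Arbitrary Density and Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Lyapunov exponents and the collision frequency of a charged particle moving among random, non-overlapping hard spheres in a thermostatted electric field of dimensionless strength $\tilde\varepsilon$. In the dilute two-dimensional gas, ring collisions are known to produce terms of the form $\tilde\varepsilon^2\ln\tilde\varepsilon$. Using mode-coupling theory, summed to all orders in the disorder, we obtain the leading non-analytic term at arbitrary density and in any dimension $d$. It is proportional to $\tilde\varepsilon^2\ln\tilde\varepsilon$ for $d=2$ and to $\tilde\varepsilon^3$ for $d=3$. Its amplitude is the equilibrium covariance of the quantity considered with the logarithm of the conductivity. For the collision frequency, this amplitude is fixed by the compressibility of the scatterers and the diffusion coefficient. For the Lyapunov exponents it has a further part, unrelated to the collision frequency, whose leading term we calculate. The sum of the exponents is also non-analytic. Finally, we calculate without a cut-off the constant that accompanies the logarithm in the collision frequency of the dilute gas. It accounts for an offset found in published simulations.

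## 1. Introduction

The random Lorentz gas, in which a point particle moves among fixed hard spheres, is one of the few many-body models whose transport coefficients and Lyapunov exponents can both be calculated. If the particle is driven by an electric field and its speed is held fixed by a Gaussian thermostat, it reaches a non-equilibrium steady state (NESS). In that state the sum of the exponents is determined by the current. The model is therefore a natural place to ask how the long time tails of transport theory appear in chaotic properties.

The exponents of the dilute gas have been obtained from the Lorentz-Boltzmann equation, both in equilibrium and in a field [2, 3]. The equilibrium exponent in two dimensions is known to second order in the density [4]. Panja, Dorfman and van Beijeren [1] included ring collisions and found terms $\tilde\varepsilon^2\ln\tilde\varepsilon$ in the exponents of the two-dimensional gas. They traced these terms entirely to the collision frequency, and anticipated a power $5/2$ for three-dimensional systems. Their calculation holds to lowest order in the density and requires a wave number cut-off.

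Simulations by Dellago, van Beijeren, Panja and Dorfman [5] confirmed the coefficient of the logarithm in the collision frequency, but showed a constant offset from the theory. Those authors noted that settling it would require a solution of the Lorentz-Boltzmann equation in the field. Leitmann and Franosch [6] later found a related logarithm in the drift velocity of a lattice model, again to first order in the density.

This paper has three aims:

(a) to obtain the leading non-analytic term at all densities and in all dimensions, Eq. (14);

(b) to determine how much of it is due to the collision frequency, Eqs. (20)–(24);

(c) to complete the low density collision frequency at second order in the field, Eq. (37).

For (a) we adapt the mode-coupling theory of Ernst, Machta, Dorfman and van Beijeren [7], which relates equilibrium long time tails to spatial fluctuations of the diffusion coefficient and the free volume. The arguments are derivations in the sense of kinetic theory, not mathematical proofs. Parts (a) and (b) rest on the usual assumption of mode-coupling theory, stated as (H) below. Part (c), and the low density limit of (a), use only the ordering of collision sequences in powers of the density.

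Section 2 defines the model and recalls the low density results. Section 3 sets up the theory at arbitrary density, and Section 4 derives and tests the non-analytic terms. Section 5, which does not use (H), treats the dilute gas. Section 6 contains a discussion, and the Appendix evaluates one covariance.

## 2. Lyapunov exponents of field-driven Lorentz gases in $d$ dimensions

### 2.1 General theory

The scatterers have radius $a$, number density $n$ and volume fraction $\eta$, and we write $n^*=na^d$. All non-overlapping configurations are equally likely, and the density is anywhere in the fluid range. The particle has charge $q$, mass $m$ and speed $v$. Collisions are specular, and between them

$$\dot{\vec r}=v\hat v,\qquad \dot{\hat v}=\varepsilon\,[\hat x-(\hat x\cdot\hat v)\hat v],\qquad \varepsilon=\frac{qE}{mv}. \tag{1}$$

We define $\tilde\varepsilon=|\varepsilon|l/v$, where $l$ is the mean free path, and $\vec\kappa=(d-1)\varepsilon\hat x/v$.

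Two exact properties will be used. First, the flow (1) has phase space divergence $-\vec\kappa\cdot\vec v$. Hence, for every configuration of scatterers,

$$f(\vec r,\hat v)=e^{\vec\kappa\cdot\vec r} \tag{2}$$

is a stationary solution of the Liouville equation in the free volume, and it carries no current. The NESS is a different solution, which is statistically homogeneous and has a drift velocity $u=D\kappa+\cdots$, with $D$ the diffusion coefficient. Second, the non-zero exponents form conjugate pairs [8],

$$\lambda_i^++\lambda_i^-=-\varepsilon u/v,\qquad i=1,\dots,d-1. \tag{3}$$

The collision frequency $\nu$ and the positive exponents are NESS averages of local quantities. In two dimensions $\lambda^+=\langle v/\rho\rangle$, where the radius of curvature $\rho$ is a rapidly converging continued fraction in the preceding free paths. For $d>2$ one averages the expansion rates along the unstable directions, which forget the past exponentially fast when the exponents are distinct. We write $A$ for any such quantity and $A_0(n)$ for its equilibrium value.

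### 2.2 Results known at low density

For $d=2$ one has $l=(2na)^{-1}$, $D=3lv/8$ and

$$\lambda_0=2nav\,[1-\mathcal C-\ln 2n^*], \tag{4}$$

where $\mathcal C$ is Euler's constant. The non-analytic terms found in [1] are

$$\nu_{\rm sing}=\frac{a\varepsilon^2}{2\pi v}\ln\frac1{\tilde\varepsilon},\qquad \lambda^\pm_{\rm sing}=\mp\,\nu_{\rm sing}\,(\ln 2n^*+\mathcal C). \tag{5}$$

Here and below, "sing" denotes the leading term that is not part of an ordinary asymptotic power series in the field.

## 3. The extension to arbitrary density

### 3.1 The hydrodynamic description

The singular terms arise from the diffusive mode, so we keep that mode and eliminate all others. The assumption of [7], adapted to the presence of a field, is the following.

**(H)** For a given configuration of scatterers, the stationary distribution is a normal solution, that is, a linear functional of a slowly varying field $h(\vec r)$ with a kernel of short range. The cumulants of this random kernel have short range, can be expanded in powers of $\vec\kappa$, and respect translations, rotations and reflections.

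Neither the density nor the fluctuations of the kernel are assumed to be small.

We choose $h$ so that $h=e^{\vec\kappa\cdot\vec r}$ represents the solution (2). For general $h$, put $h=e^{\vec\kappa\cdot\vec r}\tilde h$ and write $\tilde h(\vec r\,')$ as $\tilde h(\vec r)$ plus a line integral of $\nabla\tilde h$. Any local density then splits into two terms. One is proportional to $h(\vec r)$, with a coefficient fixed by the solution (2). The other is linear in

$$\vec{\mathcal E}=-e^{\vec\kappa\cdot\vec r}\nabla\tilde h=(\vec\kappa-\nabla)h .$$

Since (2) carries no current, the current density $\vec j$ and the density $\varrho_A$ of the quantity $A$ take the form

$$\vec j=\hat K\vec{\mathcal E},\qquad \varrho_A=\alpha_A(\vec r)\,h+\hat b_A\cdot\vec{\mathcal E}. \tag{6}$$

Here $\hat K$ and $\hat b_A$ are random integral operators of short range, so all higher gradients are included. The particle density is $\varrho_1$, and at zero field $\alpha_1$ is the local free volume fraction $\psi$. With a bar denoting the average over configurations, the NESS is given by

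$$\nabla\cdot\vec j=0,\qquad \bar h=1,\qquad \langle A\rangle=\overline{\varrho_A}\big/\overline{\varrho_1},\qquad u=\overline{j_x}\big/\overline{\varrho_1}. \tag{7}$$

The results will be expressed through equilibrium quantities that do not refer to the coarse graining. Take one configuration in a periodic box of volume $V$. Let $A_V$ be the equilibrium average of $A$ in it, $\psi_V$ its free volume fraction, and $D_{V,ij}$ its Green-Kubo diffusion tensor. (The Green-Kubo integral is cut off at a time that tends to infinity after $V$.) The conductivity tensor $K_{V,ij}=\psi_VD_{V,ij}$ is symmetric, and the volume average of $j_i$ equals $K_{V,ij}\kappa_j$ to first order in the field. We put $K_V=K_{V,ii}/d$, whose limit is $K=(1-\eta)D$. For two such sample quantities we define

$$[X,Y]=\lim_{V\to\infty}V\,\mathrm{Cov}(X_V,Y_V), \tag{8}$$

with the scatterers distributed grand canonically.

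### 3.2 Expansion in the disorder and selection of the singular terms

Write $\hat K=K+\delta\hat K$, with $K$ the exact conductivity, and let $\vec P=\delta\hat K\vec{\mathcal E}$. Equation (7) becomes

$$h=1-K^{-1}\,\partial_lG*P_l,\qquad \mathcal E_j=\kappa_j-K^{-1}(\kappa_j-\partial_j)\partial_lG*P_l, \tag{9}$$

where $*$ denotes convolution and

$$G(\vec r)=\int\frac{d\vec k}{(2\pi)^d}\frac{e^{i\vec k\cdot\vec r}}{k^2+i\vec k\cdot\vec\kappa}=e^{\vec\kappa\cdot\vec r/2}g(r). \tag{10}$$

The function $g$ is the Green function of $-\nabla^2+\kappa^2/4$. At fixed $r$, its part that is non-analytic in $\kappa$ is $s_d\,[1+\kappa^2r^2/(8d)+\cdots]$, with

$$s_d=\frac{|\kappa/2|^{d-2}}{(4\pi)^{d/2}}\times\begin{cases}\Gamma(1-d/2), & d\text{ odd},\\[2pt] \dfrac{2(-1)^{d/2}}{(d/2-1)!}\,\ln|\kappa l|, & d\text{ even}.\end{cases} \tag{11}$$

In particular $s_1=1/|\kappa|$, $s_2=-(2\pi)^{-1}\ln|\kappa l|$ and $s_3=-|\kappa|/8\pi$. At the origin we therefore have

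$$(\partial_lG)_{\rm sing}=\tfrac12\kappa_ls_d,\qquad \big((\kappa_j-\partial_j)\partial_lG\big)_{\rm sing}=\tfrac14\Big(\kappa_j\kappa_l-\frac{\kappa^2}{d}\delta_{jl}\Big)s_d. \tag{12}$$

Iterating Eq. (9) produces chains. Each starts with the constant $\vec\kappa$, passes through vertices $\delta\hat K$ joined by lines $(\vec\kappa-\nabla)\nabla G$, and ends at the point of observation. The average over configurations groups the vertices into cumulants.

By (H), non-analytic terms can come only from lines with wave number of order $\kappa$, which we call soft. For a given set of soft lines, the rest of a diagram consists of connected clusters. These may be expanded in $\vec\kappa$ and in the soft wave vectors. The leading terms of this expansion are finite, because at $\kappa=0$ the lines $\vec k\vec k/k^2$ are bounded. The following three observations apply to diagrams of any order.

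(i) A line whose removal disconnects the diagram has $\vec k=0$. It vanishes because of the factor $\nabla$.

(ii) A soft line is homogeneous of degree $0$ in $(\vec k,\vec\kappa)$, except for a line ending on $\alpha_A$, which has degree $-1$. Each soft loop integral gives $\kappa^d$. Including the initial factor $\kappa$, a diagram with $p$ soft loops contributes to $\overline{\varrho_A}$ at order $\kappa^{pd}$ or higher, up to logarithms.

(iii) By reflection symmetry, a cluster that is a tensor of odd rank vanishes. Corrections from the expansion of the clusters therefore come in relative powers of $\kappa^2$.

The counting in (ii) is not spoiled by distances much larger than $1/|\kappa|$. The factors $e^{\vec\kappa\cdot\vec r/2}$ of Eq. (10) combine along the chain into a single factor between the first and the last cluster. If these clusters are different, the chain crosses any division between them an odd number of times, and by (i) at least three times. Each line decays as $e^{-|\kappa|r/2}$, so the integrals converge.

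Thus the leading singularity is the sum of all diagrams with one soft loop. In these the soft lines form a single ring. Since the chain passes through every line once, it begins and ends in the same cluster. Any other cluster on the ring is a self-energy insertion. At leading order such insertions sum to $\overline{K_V}-K\to0$, because we expanded about the exact conductivity. What remains is a single soft line that leaves one cluster and returns to it.

## 4. Effects of long range correlations on the Lyapunov exponents

### 4.1 Solution for local averages

Consider first the part of the chain that precedes the soft line. It is evaluated at zero wave vector and to first order in $\vec\kappa$. Its sum is the volume average of $P_l$ in linear response, which is $(K_{V,lm}-K\delta_{lm})\kappa_m$.

If the soft line returns through a factor $\vec{\mathcal E}$, the cluster is a tensor of rank three, and by (iii) it does not contribute at leading order. The line must therefore end directly on $\alpha_A$. The sum of all connected clusters is then the covariance of the volume average of $\alpha_A$ with $K_{V,lm}$. By isotropy and Eq. (12),

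$$(\overline{\varrho_A})_{\rm sing}=-K^{-1}[\alpha_A,K_{lm}]\,\kappa_m(\partial_lG)_{\rm sing}=-\tfrac12\kappa^2s_d\,[\alpha_A,\ln K]. \tag{13}$$

The same formula holds for $\overline{\varrho_1}$. Since $A_V$ is the ratio of the volume averages of $\alpha_A$ and $\psi$, the ratio in Eq. (7) gives the main result:

$$\boxed{\;\langle A\rangle=A_0+(\text{power series in }\varepsilon^2)-\tfrac12M_A\,\kappa^2s_d+\cdots,\qquad M_A=[A,\ln K].\;} \tag{14}$$

The omitted terms are of order $\kappa^{d+2}$, up to logarithms. Explicitly,

$$\langle A\rangle_{\rm sing}=-\frac{M_A}{4\pi}\frac{\varepsilon^2}{v^2}\ln\frac1{\tilde\varepsilon}\quad(d=2),\qquad \langle A\rangle_{\rm sing}=\frac{M_A}{2\pi}\frac{|\varepsilon|^3}{v^3}\quad(d=3). \tag{15}$$

In two dimensions, no higher power of the logarithm multiplies $\varepsilon^2$ at any order in the density.

### 4.2 The drift velocity and the negative exponents

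For the current, the chain ends on $P_i$. The part of the chain after the soft line then sums to $K_{V,ij}-K\delta_{ij}$, and

$$(\overline{j_i})_{\rm sing}=-\frac{s_d}{4K}\,[K_{ij},K_{lm}]\,\kappa_m\Big(\kappa_j\kappa_l-\frac{\kappa^2}d\delta_{jl}\Big). \tag{16}$$

This covariance tensor is the one that governs fluctuations in the theory of homogenization [9]. By isotropy,

$$K^{-2}[K_{ij},K_{lm}]=\Delta_0\,\delta_{ij}\delta_{lm}+\Delta_2\Big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\frac2d\delta_{ij}\delta_{lm}\Big), \tag{17}$$

with $\Delta_0=[\ln K,\ln K]$. Contracting the indices and dividing by $\overline{\varrho_1}$, whose singular part is given by Eq. (13), we find

$$u_{\rm sing}=D\kappa^3s_d\Big\{\frac12[\ln\psi,\ln K]-\frac{d-1}{4d}\Big(\Delta_0+\frac{d-2}d\Delta_2\Big)\Big\}. \tag{18}$$

By Eq. (3), the leading singular terms of $\lambda_i^+$ and $\lambda_i^-$ are opposite at every density. They cancel in the sum, but the sum is non-analytic two orders higher. For $d=2$,

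$$(\lambda^++\lambda^-)_{\rm sing}=\frac{D\varepsilon^4}{16\pi v^4}\big\{\Delta_0-4[\ln\psi,\ln K]\big\}\ln\frac1{\tilde\varepsilon}. \tag{19}$$

At low density $K\propto1/n$, so the expression in braces is $1/n$. The right hand side then becomes $(3al^2\varepsilon^4/64\pi v^3)\ln(1/\tilde\varepsilon)$.

### 4.3 Comparison with exactly solved models

The derivation uses only Eqs. (6) and (7), so it can be tested on stochastic models.

In one dimension, with a local conductivity $K(x)$ of arbitrary variability, the current is constant. For $\kappa>0$,

$$h(x)=j\int_0^\infty dy\,\frac{e^{-\kappa y}}{K(x+y)} .$$

The condition $\bar h=1$ fixes $j=\kappa/\overline{K^{-1}}$. For small $\kappa$ it follows that $\overline{\alpha_Ah}-\overline{\alpha_A}=\frac12\kappa\,[\alpha_A,K^{-1}]/\overline{K^{-1}}$. As $K_V$ is the harmonic mean of $K(x)$, this equals $-\frac12\kappa[\alpha_A,\ln K]$. This is Eq. (13), with the full sample conductivity in the covariance.

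For a biased walk on the square lattice with a small fraction $n$ of blocked sites, $\psi=1-n$ and $D=\frac14[1-(\pi-1)n]$. Then $K=\frac14(1-\pi n)$, so that $\Delta_0=\pi^2n$ and $[\ln\psi,\ln K]=\pi n$. Equation (18) gives

$$u_{\rm sing}=\frac n{16}\Big(\frac\pi4-1\Big)\kappa^3\ln\kappa .$$

This is precisely Eq. (13) of Ref. [6], obtained there from an exact solution of the single-obstacle problem.

### 4.4 The role of the collision frequency

We separate fluctuations in the number of scatterers from fluctuations in their arrangement [10]. If $S$ is the structure factor of the scatterers at zero wave number, that is, their compressibility relative to an ideal gas, then

$$M_A=nS\,\frac{dA_0}{dn}\,\frac{d\ln K}{dn}+M_A^{\rm can}, \tag{20}$$

where $M_A^{\rm can}$ is the covariance at a fixed number of scatterers.

For non-overlapping spheres, the equilibrium collision frequency is proportional to the ratio of the total surface to the free volume. It is therefore the same for all arrangements, $\nu_0\propto n/(1-\eta)$, and $M_\nu^{\rm can}=0$. Keeping only density fluctuations, which is an approximation for the tails considered in [7], is exact here. At every density and in every dimension,

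$$M_\nu=\frac{\nu_0\,S}{n(1-\eta)}\;\frac{d\ln[(1-\eta)D]}{d\ln n}. \tag{21}$$

For $d=2$, the expansion $D=(3v/16na)[1+\frac43n^*\ln n^*+O(n^*)]$ of van Leeuwen and Weijland [11] gives

$$M_\nu=-2av\,\big[1-\tfrac43n^*\ln n^*+O(n^*)\big]. \tag{22}$$

In the simulations [5], the low density slope persisted up to $n^*\approx0.08$, where a quarter of the plane is covered. Equation (21) suggests why. Insert the Enskog value $D=3v^2/8\nu_0$ and the scaled particle value $S=(1-\eta)^3/(1+\eta)$ [12]. Then $d\ln K/d\ln n=-(1+\eta)/(1-\eta)$, all density dependence cancels, and $M_\nu=-2av$. This is only an estimate, since it omits the ring corrections to $D$.

A Lyapunov exponent does depend on the arrangement of the scatterers. By Eq. (20), the part of its amplitude that is not due to the collision frequency is $M_\lambda-(d\lambda_0/d\nu_0)M_\nu=M_\lambda^{\rm can}$. The Appendix shows that for $d=2$

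$$M_\lambda^{\rm can}=-\frac{16}{3\pi}\,av\,n^*\ln^2n^*+O(av\,n^*\ln n^*). \tag{23}$$

The collision frequency is thus the sole origin of the logarithm only at lowest order in the density. The first correction to Eq. (4) is $O(nav\,n^*\ln n^*)$ [4]. Combining Eqs. (15), (20) and (23), we obtain

$$\lambda^\pm_{\rm sing}=\pm\frac{a\varepsilon^2}{2\pi v}\ln\frac1{\tilde\varepsilon}\,\Big[-\ln2n^*-\mathcal C+\Big(\frac43+\frac8{3\pi}\Big)n^*\ln^2n^*+O(n^*\ln n^*)\Big]. \tag{24}$$

The first two terms in the brackets reproduce Eq. (5).

At low density, in any dimension, $M_A=-dA_0/dn$. For $d=3$ one has $\nu_0=\pi na^2v$, and the two positive equilibrium exponents are $\nu_0[\ln(2/\pi n^*)-\mathcal C\pm(\ln2-\frac12)]$ [3]. Hence

$$\nu_{\rm sing}=-\frac{a^2|\varepsilon|^3}{2v^2},\qquad (\lambda_{1,2}^+)_{\rm sing}=-\frac{a^2|\varepsilon|^3}{2v^2}\Big[\ln\frac2{\pi n^*}-\mathcal C-1\pm\Big(\ln2-\frac12\Big)\Big]. \tag{25}$$

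## 5. The field-dependent collision frequency of the dilute gas

### 5.1 The ring equation at small wave numbers

Let $\mathcal B$ be the Lorentz-Boltzmann collision operator, let $\mathcal Ff=-\nabla_{\hat v}\cdot(\dot{\hat v}f)$, and let $F(\hat v)$ be the normalized solution of $(\mathcal F+\mathcal B)F=0$. In the ring approximation [1], the Fourier transform $Q_{\vec k}$ of the particle-scatterer correlation function satisfies

$$(i\vec k\cdot\vec v-\mathcal F-\mathcal B)\,Q_{\vec k}=\mathcal BF. \tag{26}$$

The source is the rate of real minus virtual collisions. The excess density of scatterers at the position of the particle, and the resulting change of the collision frequency, are

$$\delta n=\int\frac{d\vec k}{(2\pi)^d}N_{\vec k},\qquad N_{\vec k}=\int d\hat v\,Q_{\vec k},\qquad \delta\nu=\frac{\nu_0}n\,\delta n. \tag{27}$$

Put $\vec j_{\vec k}=\int d\hat v\,\vec v\,Q_{\vec k}$. The zeroth moment of Eq. (26) is $\vec k\cdot\vec j_{\vec k}=0$. The first moment is

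$$\vec j_{\vec k}=D(\vec\kappa-i\vec k)N_{\vec k}-D\vec\kappa ,$$

up to terms of third order in $kl$ and $\kappa l$, since the traceless second moment is of second order. Therefore

$$N_{\vec k}\simeq\frac{i\vec k\cdot\vec\kappa}{k^2+i\vec k\cdot\vec\kappa}, \tag{28}$$

and by Eq. (12), $\delta n_{\rm sing}=\frac12\kappa^2s_d$.

Now add the radii of curvature as variables. Particle number is still the only conserved quantity. At small $k$ the correlation function is therefore $N_{\vec k}$ times the equilibrium solution of the extended Lorentz-Boltzmann equation. In the first hierarchy equation, this term replaces $n$ by $n+\delta n_{\rm sing}$. Every average thus changes by $\frac12\kappa^2s_d\,dA_0/dn$. This confirms the low density limit of Eq. (14), including Eq. (25), without the use of (H).

### 5.2 Solution at all wave numbers in two dimensions

We now take $d=2$ and units with $v=l=1$, so that $\kappa=\varepsilon$ and $1/n=2a$. Let $\varepsilon>0$, and split the integral (27) at a wave number $k_0$ with $\varepsilon\ll k_0\ll1$.

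For $k<k_0$ we use Eq. (28). Let $\chi$ be the angle between $\vec k$ and the field. The angular average of $\cos^2\chi\,\ln|\cos\chi|$ is $\frac14-\frac12\ln2$, so

$$\delta n_<=\int_0^{2\pi}\frac{d\chi}{2\pi}\int_0^{k_0}\frac{k\,dk}{2\pi}\,\frac{\varepsilon^2\cos^2\chi}{k^2+\varepsilon^2\cos^2\chi}\simeq\frac{\varepsilon^2}{4\pi}\Big[\ln\frac{2k_0}\varepsilon-\frac12\Big]. \tag{29}$$

For $k>k_0$ we expand in $\varepsilon$. With $\theta$ the angle between $\vec v$ and the field, $\mathcal Ff=\varepsilon\,\partial_\theta(f\sin\theta)$. The source is $\mathcal BF=-(\varepsilon/2\pi)\cos\theta$ plus a term of order $\varepsilon^2$ proportional to $\cos2\theta$. That term, and the whole first order of $N_{\vec k}$, vanish on averaging over $\chi$. What remains is $\varepsilon^2N^{(2)}$, where

$$N^{(2)}=-\int\frac{d\theta}{2\pi}\,R\,\partial_\theta\big(\sin\theta\;R\cos\theta\big),\qquad R=(ik\cos\varphi-\mathcal B)^{-1}, \tag{30}$$

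and $\varphi$ is the angle between $\vec v$ and $\vec k$. This is quadratic in the direction of the field. Its average over $\chi$ is thus the mean of its values for fields parallel and perpendicular to $\vec k$.

For a parallel field, $\theta=\varphi$. Since $R^{-1}1=ik\cos\varphi$, we have $R\cos\varphi=1/ik$, and $N^{(2)}_\parallel=1/k^2$.

For a perpendicular field, $\cos\theta=\sin\varphi$ and $\sin\theta=-\cos\varphi$. The operator $R$ is symmetric, so an integration by parts gives

$$N^{(2)}_\perp=-\int\frac{d\varphi}{2\pi}\,(\partial_\varphi L)\,T\cos\varphi,\qquad L=R\,1,\quad T=R\sin\varphi .$$

The eigenvalue of $-\mathcal B$ on $e^{im\varphi}$ is $\gamma_m=4m^2/(4m^2-1)$. Let $p_m$ be the decaying solution of

$$p_{m-1}=p_{m+1}+\frac{2\gamma_m}{k}\,p_m,\qquad m\ge1. \tag{31}$$

Substitution shows that, for $m\geq1$, the Fourier coefficients are

$$L_m=L_{-m}=\frac{(-i)^mp_m}{kp_1},\qquad T_m=-T_{-m}=\frac{(-i)^mp_m}{kp_0},$$

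and that $T_0=0$. Inserting them in $N^{(2)}_\perp=i\sum_{m\ge1}mL_m(T_{m-1}+T_{m+1})$, we find

$$\tfrac12\big(N^{(2)}_\parallel+N^{(2)}_\perp\big)=\frac{\Sigma(k)}{2k^2},\qquad \Sigma(k)=\sum_{m\ge1}(-1)^{m-1}(2m-1)\,\frac{p_mp_{m-1}}{p_1p_0}. \tag{32}$$

For small $k$, $\Sigma\simeq1-\frac{135}{256}k^2$, in agreement with the angular average of the small-$k$ solution in [1]. For large $k$, $\Sigma\simeq1/k$, so the integral over $k$ needs no cut-off. Adding it to Eq. (29), we obtain

$$\delta\nu_{\rm ring}=\frac{a\varepsilon^2}{2\pi}\Big[\ln\frac2\varepsilon-\frac12+I\Big],\qquad I=\lim_{k_0\to0}\Big[\ln k_0+\int_{k_0}^\infty\frac{dk}k\,\Sigma(k)\Big]. \tag{33}$$

Equation (31) is a continued fraction for the ratios $p_m/p_{m-1}$, and yields the following values.

| $k$ | 1/8 | 1/4 | 1/2 | 1 | 2 | 4 | 8 | 16 |
|---|---|---|---|---|---|---|---|---|
| $\Sigma$ | 0.992 | 0.969 | 0.889 | 0.697 | 0.438 | 0.238 | 0.122 | 0.062 |

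We apply the trapezoidal rule in $\ln k$, using the limiting forms outside the table:

$$I\simeq\ln2\,\Big[\frac12+\sum_{j\le0}\big(\Sigma(2^j)-1\big)+\sum_{j\ge1}\Sigma(2^j)\Big]=0.670 .$$

Doubling the step changes this value by about $0.001$.

### 5.3 Retracing collision sequences

Equation (26) treats the excursion between two visits to a scatterer as a Boltzmann process. At first order in $a/l$ there are two situations in which this fails.

The first is an excursion of length of order $a$, for which repeated collisions and the non-overlap condition matter. On this scale the field does not bend the path. Such events therefore contribute a rotation invariant linear functional of $F$, which can depend only on $\int F\,d\theta=1$. They make the same contribution as in equilibrium, and this is already contained in $\nu_0$.

The second is an excursion in which the particle retraces its path through a region known to be empty. This is the corridor effect familiar from magnetotransport [13]. With two or more intermediate collisions, retracing requires an additional small angle and is of higher order in the density. With one intermediate collision it always occurs, and we must recalculate that term.

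Let the particle leave the first scatterer at angle $\theta$, with impact parameter $a\beta$, where $\beta$ is uniform on $[-1,1]$. Put $c=\cos\theta$. For a real collision the incoming angle is $\theta+\pi\pm2\arcsin\beta$, and $F=(1+\frac34\varepsilon\cos\theta+\cdots)/2\pi$. To first order in $\varepsilon$, the part of the real minus virtual departure rate that is even in $\beta$ is

$$-\frac{3\varepsilon}{4\pi}\,c\,(1-\beta^2).$$

The odd part drops out because the return probability is even in $\beta$. The second order part contains only second harmonics of $\theta$, and drops out because the zero-field return probability is isotropic.

The particle travels a distance $r$ with probability $e^{-r}dr$ and is then scattered backward, with angular probability density $1/4$. By time reversal symmetry, a head-on collision sends it back along the same curve. From $\dot\theta=-\varepsilon\sin\theta$, a small deviation from this direction produces, per unit angle, a transverse displacement

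$$J(s)=s\,(1+\varepsilon cs/2)$$

after a distance $s$. The first scatterer is therefore hit for a range of angles $2a/J(r)$, with a uniformly distributed impact parameter $a\beta'$.

The return flight can be interrupted only by a scatterer whose centre lies in the area not swept on the way out. With $y=|\beta-\beta'|/2$, this area is

$$\frac{2ay}{J(r)}\int_0^rJ(s)\,ds=ayr\,(1-\varepsilon cr/6).$$

The probability of return is thus the average over $\beta'$ of

$$\frac a2\int\frac{dr}{J(r)}\exp\Big[-r-\frac{yr}2\Big(1-\frac{\varepsilon cr}6\Big)\Big]. \tag{34}$$

The term of order zero in $\varepsilon$ is isotropic and does not contribute. The first order term converges at $r=0$ and equals $-\frac12a\varepsilon c\,w(y)$, with

$$w(y)=\frac23\Big[\frac1{2+y}+\frac1{(2+y)^2}\Big]. \tag{35}$$

In the ring equation the exponent in Eq. (34) is replaced by $-2r$, which gives $w=1/4$.

Multiplying by the departure rate and integrating over $\theta$ gives a contribution $a\varepsilon^2\bar w/4$ to $\delta\nu$. Here $\bar w$ is the average of $w$ with the weight $\frac34(1-\beta^2)$. Under this weight $y$ has the density $2(1-y)^2(1+2y)$ on $[0,1]$, so

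$$\bar w=12\ln\frac32-\frac{40}9=0.4211. \tag{36}$$

### 5.4 The collision frequency

We add $a\varepsilon^2(\bar w-\frac14)/4$ to Eq. (33) and restore the units. To leading order in the density and to second order in the field,

$$\boxed{\;\nu-\nu_0=\frac{a\varepsilon^2}{2\pi v}\Big[\ln\frac1{\tilde\varepsilon}+c_0\Big],\qquad c_0=\ln2-\frac12+I+\frac\pi2\Big(12\ln\frac32-\frac{169}{36}\Big)\approx1.13.\;} \tag{37}$$

This can be compared with two numbers reported in [5].

First, the measured values of $\delta\nu/\varepsilon^2$ lie above Eq. (5) by about $0.2\,a/v$, nearly independently of the density. Equation (37) gives $c_0a/2\pi v=0.18\,a/v$.

Second, the straight line fitted to the data at $n^*=0.001$ crosses zero at $\varepsilon\approx0.006\,v/a$. Equation (37) gives $2nav\,e^{c_0}=0.0062\,v/a$.

The ring equation alone would give $0.14\,a/v$ and $0.0047\,v/a$, so the retracing sequences are needed for the agreement.

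## 6. Discussion

There are three main conclusions.

(1) The non-analytic terms of [1] are the low density limit of a general law, Eq. (14). The particle accumulates where the conductivity is low, and an observable is affected to the extent that it is correlated with the conductivity. The amplitude can be determined from equilibrium properties alone.

(2) The singularity is of order $|\varepsilon|^d$, with a logarithm for even $d$. The drift suppresses returns to a scatterer only after a time of order $1/D\kappa^2$, and this is why the three-dimensional Lorentz gas has the power $3$ rather than $5/2$. The result says nothing against a power $5/2$ in sheared fluids, where the tails are cut off by a different mechanism.

(3) The constant $c_0$ involves paths of all lengths, including retracing paths that the ring equation does not describe correctly. Once these are included, the offset in the simulations is accounted for without an adjustable parameter.

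Several questions remain. The results at finite density depend on (H), which has not been proved here, and they do not address effects beyond all orders in the disorder expansion. A direct test would be to compare the slope in Eq. (15) with Eq. (21), using measured values of $D(n)$ at high density. We have also not calculated the regular $\varepsilon^2$ terms of the individual exponents beyond the Boltzmann approximation. The method of Section 5 should apply to them, once the length of the last free path is kept as a variable.

## Appendix. The covariance at a fixed number of scatterers

For independently placed scatterers, a covariance has the expansion [14]

$$[X,Y]=nX^{(1)}Y^{(1)}+\frac{n^2}2\int d\vec r\,X^{(2)}(\vec r)\,Y^{(2)}(\vec r)+\cdots. \tag{A1}$$

Here $X^{(m)}$ is the mean $m$-fold difference of $VX_V$ when $m$ scatterers are inserted. The first term corresponds to the first term of Eq. (20), and the rest to $M^{\rm can}$. We evaluate the pair terms for $d=2$ and $a\ll r\ll l$.

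In equilibrium, $V\psi_V\lambda_V$ is the integral of $\ln[1+2\rho/(a\cos\phi)]$ over the collision flux [4]. In this expression $\phi$ is the collision angle, and $\rho$ equals the preceding free path up to terms of order $a$. Only the logarithm of the free path is non-additive in the scatterers.

The flux along lines that meet both inserted disks is $2\times(v/2\pi)(2a)^2/r$, counting both directions. Let $\ell_1$ and $\ell_2$, both of order $l$, be the free distances beyond the two disks on such a line. The second difference of the sum of logarithms along it is

$$\ln r-\ln(r+\ell_1)-\ln(r+\ell_2)+\ln(r+\ell_1+\ell_2).$$

Averaging over $\ell_1$ and $\ell_2$ gives

$$\lambda^{(2)}(r)=\frac{4a^2v}{\pi r}\Big[\ln\frac rl+O(1)\Big]. \tag{A2}$$

For the conductivity, a scatterer inserted at $\vec R$ adds $\delta(\vec r-\vec R)\mathcal B/n$ to the collision operator. Acting on the linear response $(-\mathcal B)^{-1}v_x$, it produces a source $-v_x\delta(\vec r-\vec R)/n$. At second order, two such factors are joined by the propagator. For $r\ll l$ this is the free flight $\delta(\theta-\theta_r)/vr$, where $\theta_r$ is the direction of $\vec r$. Sequences that return to the first disk are smaller by a factor $a/r$.

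Summing over the two orders of visiting the disks gives $K_{xx}^{(2)}=v\cos^2\theta_r/(\pi n^2r)$. We take half the trace and divide by $K=3v/16na$:

$$(\ln K)^{(2)}(r)=\frac{8a}{3\pi nr}. \tag{A3}$$

The pair term of Eq. (A1) is therefore

$$\frac{32\,na^3v}{3\pi}\int_a^l\frac{dr}r\Big[\ln\frac rl+O(1)\Big]=-\frac{16}{3\pi}\,av\,n^*\ln^2n^*+O(av\,n^*\ln n^*). \tag{A4}$$

The remaining contributions are smaller. Separations of order $a$, where the non-overlap condition acts, contribute $O(av\,n^*\ln n^*)$. Separations of order $l$ or more contribute $O(av\,n^*)$. In the higher terms of Eq. (A1), each additional scatterer must lie within a distance of order $a$ of the same line. This supplies a factor of order $r/l$, which removes the logarithmic growth at small $r$. Equation (23) follows.
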